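# A short proof of the sharp Evans–Lewis inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bez, Machihara and Ozawa found the best constant in the $L^2$ bound for the spherical part of the Laplacian by the full Laplacian. In the delicate case of dimension three, the constant is $64/25$. We prove their theorem in every dimension, including optimality, by pairing the Laplacian with its spherical part. The upper bound needs only integration by parts, the Poincaré inequality on the sphere, and Cauchy–Schwarz. The same argument allows power weights and rough radial potentials.

## 1. Introduction

Let $n\ge2$. Write $x=r\omega$, with $r=|x|$ and $\omega\in\mathbb S^{n-1}$, and split the Laplacian as

$$
\Delta=\Delta_r+\Delta_s,\qquad 
\Delta_r=\partial_r^2+\frac{n-1}{r}\,\partial_r,\qquad 
\Delta_s=\frac1{r^2}\,\Delta_{\mathbb S^{n-1}}.
$$

The operator $\Delta_s$ is written $\sum_j L_j^2$ in [1]. Functions are complex-valued, and all norms and inner products are those of $L^2$. We put

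$$
R=\frac{n(n-4)}4\ \ge\ -1 .
$$

**Theorem 1** (Bez–Machihara–Ozawa [1, Theorem 4]). *Let $f\in C_0^\infty(\mathbb R^n\setminus\{0\})$.*

**(a)** *If $n\ge 2$ and $f$ has mean zero on every sphere centred at the origin, then*

$$
(n-1)^2\,\big\||x|^{-2}f\big\|^2\le\|\Delta_sf\|^2 .
$$

**(b)** *If $n\ge3$, then*

$$
\|\Delta_sf\|^2\le C_n\|\Delta f\|^2,\qquad\text{where } C_3=\tfrac{64}{25}\text{ and } C_n=1\text{ for }n\ge4 .
$$

**(c)** *The constants in (a) and (b) are best possible. For $n=2$, the inequality in (b) fails for every finite constant.*

### Previous proofs

The argument of Evans and Lewis [4] gives (b) with constant $1$ for $n\ge4$ and constant $4$ for $n=3$. Huang [5] gave a short proof for $n\ge4$. We know of three proofs of (b) with the sharp constant in dimension three.

1. The first proof in [1] starts from an identity of Machihara, Ozawa and Wadade [7] and expands $f$ in spherical harmonics. It treats degree one separately, using weighted Hardy inequalities.
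2. The second proof [1, §4.1] combines the Evans–Lewis bound for the cross term $\operatorname{Re}\langle\Delta_rf,\Delta_sf\rangle$ with two sharp Rellich inequalities. It then optimises a parameter in Young's inequality.
3. The simplest is due to Huang and Liu [6]. It combines the cross-term bound with the sharp radial Rellich inequality and an expansion in spherical harmonics. A parameter is then chosen so that every mode contributes a nonnegative amount.

Optimality for $n=3$ is a separate argument in [1]. A substitution $g=r^{\sqrt3}h$ reduces it to the optimality of a weighted one-dimensional Rellich inequality. The failure for $n=2$ is deduced there from the failure of Rellich's inequality in the plane. Neither is reproved in [6].

### What is new

All three proofs expand $\|\Delta f\|^2$, and then need a sharp lower bound for $\|\Delta_rf\|^2$ in addition to the cross term. We show that the cross term alone suffices. It gives

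$$
\operatorname{Re}\langle\Delta f,\Delta_sf\rangle\ \ge\ c_n\|\Delta_sf\|^2,
\qquad c_n=\min\Big\{1,\ 1+\frac R{n-1}\Big\},
\tag{1}
$$

and Cauchy–Schwarz turns this into the sharp bound. In dimension three, $c_3=1-\frac38=\frac58$.

The resulting proof uses no Hardy or Rellich inequality, no expansion of $f$ in spherical harmonics, and no auxiliary parameter to optimise. One family of test functions gives all of (c). Since the radial operator is never squared, the proof also covers radial potentials with no smoothness (Proposition 2), which are not treated in [1, 6].

The tools themselves are known:

- The logarithmic (Emden–Fowler) coordinates and slowly varying test functions are classical. Caldiroli and Musina [2] use them to expand $\|\Delta f\|^2$ and find sharp Rellich constants.
- The cross-term formula (5), which we derive in one line, appears in other notation in [1, 7], and as an inequality in [4].
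- Bounding a norm from below by a pairing is standard; see Okazawa [8] and Davies–Hinz [3]. For Rellich inequalities one pairs $\Delta f$ with a weighted multiple of $f$.

Indeed, for $n=3$, (1) is algebraically equivalent to an inequality that Huang and Liu prove separately from (b); see §4. The new observation is that it already implies (b) with the best constant.

## 2. Proof of Theorem 1

Let $A=-\Delta_{\mathbb S^{n-1}}$, and let $\nabla$ denote the gradient on the sphere. Green's formula reads $\int v\,\overline{Aw}=\int\nabla v\cdot\overline{\nabla w}$. The first positive eigenvalue of $A$ is $n-1$, which is the classical Poincaré inequality

$$
(n-1)\int_{\mathbb S^{n-1}}|v|^2\le\int_{\mathbb S^{n-1}}|\nabla v|^2
\qquad\text{for smooth } v \text{ with }\int_{\mathbb S^{n-1}}v=0 .
\tag{2}
$$

**Coordinates.** Put $t=\log r$ and $f(x)=r^{2-n/2}u(t,\omega)$. Then $u$ ranges over $C_0^\infty(\mathbb R\times\mathbb S^{n-1})$. A prime denotes $\partial_t$. Since $r^2\Delta_r=\partial_t(\partial_t+n-2)$, we have

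$$
r^{n/2}\Delta_rf=\big(\partial_t+2-\tfrac n2\big)\big(\partial_t+\tfrac n2\big)u .
$$

Thus, with $Du=-u''-2u'+Ru$,

$$
-r^{n/2}\Delta_rf=Du,\qquad -r^{n/2}\Delta_sf=Au,\qquad r^{n/2}\,|x|^{-2}f=u .
\tag{3}
$$

We use the measure $dt\,d\omega$ on $\mathbb R\times\mathbb S^{n-1}$. Since $dx=r^n\,dt\,d\omega$, the map $g\mapsto r^{n/2}g$ preserves inner products.

**Proof of (a).** If $u$ has zero spherical means, then (2) gives

$$
(n-1)\|u\|^2\le\|\nabla u\|^2=\langle u,Au\rangle\le\|u\|\,\|Au\| .
$$

Hence $(n-1)\|u\|\le\|Au\|$, which is (a). Inserting this bound on the right of the display also gives

$$
(n-1)\|\nabla u\|^2\le\|Au\|^2 .
\tag{4}
$$

Subtracting the spherical mean from $u$ changes neither side of (4), so (4) holds for every $u$.

**Proof of (b).** The operator $D$ commutes with $\nabla$. Integrating by parts, first on the sphere and then in $t$, we get

$$
\operatorname{Re}\langle Du,Au\rangle
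=\operatorname{Re}\langle D\nabla u,\nabla u\rangle
=\|\nabla u'\|^2+R\|\nabla u\|^2 .
\tag{5}
$$

The first-order term of $D$ drops out because it contributes the integral of $-(|\nabla u|^2)'$. Therefore

$$
\operatorname{Re}\langle\Delta f,\Delta_sf\rangle
=\operatorname{Re}\langle Au+Du,Au\rangle
\ \ge\ \|Au\|^2+R\|\nabla u\|^2
\ \ge\ c_n\|Au\|^2 .
$$

The last step is trivial if $R\ge0$, and follows from (4) if $R<0$. This proves (1). By Cauchy–Schwarz,

$$
c_n\|\Delta_sf\|\le\|\Delta f\| .
$$

Since $c_3=\frac58$ and $c_n=1$ for $n\ge4$, this is (b).

**Proof of (c).** Fix a nonzero $\varphi\in C_0^\infty(\mathbb R)$ and an integer $k\ge1$, and take

$$
u(t,\omega)=\varphi(\varepsilon t)\,(\omega_1+i\omega_2)^k .
\tag{6}
$$

The polynomial $(x_1+ix_2)^k$ is harmonic, so $Au=\mu_ku$ with $\mu_k=k(k+n-2)$. For $k=1$, the function $u$ has zero spherical means and gives equality in (a).

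Each $t$-derivative of $u$ produces a factor $\varepsilon$, so $\|Du-Ru\|=O(\varepsilon)\|u\|$. Hence, as $\varepsilon\to0$,

$$
\frac{\|\Delta f\|}{\|\Delta_sf\|}
=\frac{\|\mu_ku+Du\|}{\mu_k\|u\|}
\ \longrightarrow\ 1+\frac R{\mu_k}.
$$

For $k=1$ the limit is $0$ when $n=2$, and $\frac58$ when $n=3$. For $n\ge4$ it tends to $1$ as $k\to\infty$. This proves (c). ∎

This completes the proof of Theorem 1. The remaining two sections are supplements.

## 3. Weights and radial potentials

In (5) it does not matter that the zeroth-order coefficient of $D$ is constant. We only need it to be independent of $\omega$, with real part bounded below.

**Proposition 2.** *Let $n\ge2$ and $a,b\in\mathbb R$, and suppose that*

$$
\gamma:=\Big(\frac{n-2}2\Big)^2-(1-a)^2+b>-(n-1).
$$

*Let $V\in L^2_{\rm loc}(0,\infty)$ be complex-valued, with $r^2\operatorname{Re}V(r)\ge b$ almost everywhere. Then, for all $f\in C_0^\infty(\mathbb R^n\setminus\{0\})$,*

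$$
\min\Big\{1,\ 1+\frac{\gamma}{n-1}\Big\}\,\big\||x|^a\Delta_sf\big\|
\ \le\ \big\||x|^a\big(-\Delta+V(|x|)\big)f\big\| .
$$

*The constant is best possible when $V(r)=b/r^2$.*

*Proof.* Put $f=r^{2-n/2-a}u$. The computation leading to (3) gives

$$
-r^{n/2+a}\Delta_sf=Au,\qquad r^{n/2+a}(-\Delta_r+V)f=\widetilde Du,
$$

where

$$
\widetilde Du=-u''-2(1-a)u'+W(t)u,\qquad W(t)=\gamma-b+e^{2t}V(e^t).
$$

Since $\operatorname{Re}W\ge\gamma$, the integration by parts in (5) gives

$$
\operatorname{Re}\langle\widetilde Du,Au\rangle
=\|\nabla u'\|^2+\iint(\operatorname{Re}W)\,|\nabla u|^2\,dt\,d\omega
\ \ge\ \gamma\|\nabla u\|^2 .
$$

Add $\|Au\|^2$, and apply (4) and Cauchy–Schwarz as before.

If $V=b/r^2$, then $W=\gamma$. On the functions (6), the ratio $\|Au+\widetilde Du\|/\|Au\|$ then tends to $1+\gamma/\mu_k$. The infimum of these limits over $k\ge1$ is the stated constant. ∎

For example, in $\mathbb R^3$ we have $\|\Delta_sf\|\le\frac85\|(-\Delta+V)f\|$ for every such radial potential with $\operatorname{Re}V\ge0$.

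## 4. The companion inequalities

The other inequalities in the introduction of [1] (Theorems 3 and 5), and the refinements in [6, Theorem 1.2], follow quickly in the same notation.

**Comparison with the radial Laplacian.** Expanding $\|\Delta_rf\|^2=\|\Delta f-\Delta_sf\|^2$ shows that (1) is equivalent to

$$
\|\Delta_rf\|^2+(2c_n-1)\|\Delta_sf\|^2\le\|\Delta f\|^2 .
\tag{7}
$$

For $n\ge4$ the coefficient is $1$, as in [4]. For $n=3$ it is $\frac14$, as in [6]. In particular $\|\Delta_rf\|\le\|\Delta f\|$ for $n\ge3$, with equality for radial $f$.

For $n=2$ no bound $\|\Delta_rf\|\le C\|\Delta f\|$ holds. Indeed, the functions (6) with $k=1$ satisfy $\|\Delta_rf\|/\|u\|\to1$ and $\|\Delta f\|/\|u\|\to0$.

For $n=3$, a convex combination of (7) and Theorem 1(b) gives the Huang–Liu family

$$
\theta\|\Delta_rf\|^2+\frac{25-9\theta}{64}\|\Delta_sf\|^2\le\|\Delta f\|^2,
\qquad 0\le\theta\le1 .
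$$

**The radial Rellich inequality.** Integration by parts in $t$, together with $R\ge-1$, gives

$$
\|Du\|^2=\|u''\|^2+(4+2R)\|u'\|^2+R^2\|u\|^2\ \ge\ R^2\|u\|^2 .
\tag{8}
$$

That is, $R^2\||x|^{-2}f\|^2\le\|\Delta_rf\|^2$. The functions (6) show that the constant is best possible.

**The improved Rellich inequality.** Write $u=u_0+u_1$, where $u_0$ is the spherical mean of $u$. By (2),

$$
\operatorname{Re}\langle(D+A)u_1,u_1\rangle
=\|u_1'\|^2+R\|u_1\|^2+\|\nabla u_1\|^2
\ \ge\ (R+n-1)\|u_1\|^2,
$$

and $R+n-1=(n^2-4)/4\ge0$. The function $(D+A)u_0=Du_0$ depends only on $t$, while $(D+A)u_1$ has zero spherical means, so the two are orthogonal. By (8) and Cauchy–Schwarz,

$$
\|\Delta f\|^2\ \ge\ R^2\|u_0\|^2+(R+n-1)^2\|u_1\|^2
=R^2\|u\|^2+(n-1)(n-1+2R)\|u_1\|^2 .
$$

By (3), this is [1, Theorem 5].
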